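\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,indentfirst,cite}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Lie}{\pounds}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}[1]{\langle #1\rangle}

\title{\bf Left and Right Movers of Kerr/CFT\\ on One Phase Space at Arbitrary Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsuo and Nishioka obtained the central charge $c_R=12J$ of the Kerr/CFT
correspondence at leading order in a near horizon limit, with a boundary
condition that excludes the left mover. We construct one family of exact
solutions on which both Virasoro algebras act, for a rotating Kerr black hole
of any temperature. Its charges are the Iyer-Wald charges with the powers of the
radius minimally subtracted. We find necessary and sufficient conditions for
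their integrability and integrate them in closed form. These conditions select
the coordinates and temperatures of the hidden conformal symmetry and force
$c_L=c_R$. The common value is exactly $12J$. The derivation extends to Einstein
black holes with two horizons in any dimension, and the Cardy formula gives the
Bekenstein-Hawking entropy without a near-extremal approximation. For the
five-dimensional Myers-Perry black hole, the zero modes also take exactly their
thermal values.
\end{abstract}

\section{Introduction and overview}

The entropy of the BTZ black hole follows from the Cardy formula once the
central charges of AdS$_3$ gravity are known \cite{bh,strominger}. This argument
has a firm classical basis. There is a family of exact solutions with two
arbitrary functions \cite{banados}, and two Virasoro algebras act on it with
integrable and conserved charges.

The Kerr/CFT correspondence seeks the same structure for a black hole with
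angular momentum $J$. The left mover, with $c_L=12J$, was found in the near
horizon geometry of the extremal solution \cite{ghss}. The right mover, which
accounts for the departure from extremality, was studied in \cite{mty,cl}. Away
from extremality, the hidden conformal symmetry of the wave equation suggests
two temperatures $T_L$ and $T_R$, and these give the correct entropy if one
assumes $c_L=c_R=12J$ \cite{cms}.

Matsuo and Nishioka \cite{mn} derived $c_R=12J$ from the covariant phase space
charges. They took the near horizon limit along the light-cone coordinates of
the hidden conformal symmetry, and integrated over a slice of the original
time. They left two problems open. Their calculation omits corrections to the
limit which might change the result, and it needs a different boundary condition
for each sector.

Later work has addressed parts of these problems. A regularization gives both
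central charges for extremal BTZ and for black holes of vanishing entropy, but
it does not extend to general extremal black holes \cite{aot}. A nonlinear phase space is known for the
extremal left mover \cite{chss}. For non-extremal Kerr, Haco, Hawking, Perry
and Strominger \cite{hhps} found $c_L=c_R=12J$ on the horizon. They added a
counter term which changes the finite central terms, and they did not establish
integrability; see \cite{setiawan} for the present status of this question.
Integrable charges on the future and past horizons were obtained in
\cite{cclst,cs,chen}. There, integrability requires a relation between $T_L$ and
$T_R$ which the temperatures of \cite{cms} violate. It also leaves $T_L+T_R$,
and with it the central charge, undetermined.

In this paper, we treat both problems of \cite{mn} in the full black hole
geometry. We act on it with two arbitrary diffeomorphisms of the circle, leaving
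the light-cone coordinates free, and compute the finite part of the charges.
Integrability then determines both light-cone coordinates and both
temperatures. The charges integrate to two Schwarzian stress tensors with
\begin{equation}
 c_L=c_R=\frac{3(\Omega_--\Omega_+)}{4\pi G_N}
 \sqrt{\frac{A_+A_-}{\kappa_+\kappa_-}}\ , \label{main}
\end{equation}
where $A_\pm$, $\kappa_\pm$ and $\Omega_\pm$ are the areas, surface gravities and
angular velocities of the outer and inner horizons. For Kerr, \eqref{main}
equals $12J$ at every temperature, and the coordinates and temperatures are
those of \cite{cms}. To our knowledge, this is the first derivation in which
these data come out of integrability, with both sectors on one nonlinear phase
space.

The derivation has two inputs. The first is the form of the right-moving vector
field, which is the leading part of the one in \cite{mn}. Vector fields of this
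form for both sectors appear in \cite{mty2,aot}. The second is a minimal
subtraction of powers of the radius, in the spirit of \cite{fhr}. We show that the unsubtracted central terms of these vector fields
diverge. The idea of combining data from the two horizons goes back to the
thermodynamic and monodromy arguments of \cite{cvl,clz,clmr}. Here these data
arise as residues of the gravitational charges.

The paper is arranged as follows. Section~\ref{sec:PS} defines the phase space,
and Section~\ref{sec:FP} computes the finite part of the charges. In
Section~\ref{sec:Int}, we solve the integrability conditions and derive the
central charges. We apply the result to the five-dimensional Myers-Perry black
hole in Section~\ref{sec:MP} and to the Kerr black hole in
Section~\ref{sec:Kerr}. Section~\ref{sec:Concl} discusses what remains open.
The counter terms are described in the appendix.

\section{Phase space for black holes with two horizons}\label{sec:PS}

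We consider solutions of $R_{\mu\nu}=\lambda g_{\mu\nu}$ of the form
\begin{equation}
 d\bar s^2=-\frac{\Delta}{F_t}dt^2+\frac{F_r}{\Delta}dr^2
 +\gamma_{ab}(d\phi^a-N^adt)(d\phi^b-N^bdt)
 +\gamma_{\alpha\beta}d\theta^\alpha d\theta^\beta\ . \label{metric}
\end{equation}
The function $\Delta$ depends on $r$, and the other coefficients depend on $r$
and $\theta^\alpha$. We assume the following.
\begin{itemize}
\item The coefficients are analytic in $r$ near an interval $[r_-,r_+]$. On this
interval and away from the rotation axes, $F_t$, $F_r$, $\gamma_{ab}$ and
$\gamma_{\alpha\beta}$ are positive. The axes are regular.
\item $\Delta$ has simple zeros at $r_\pm$ and is negative between them.
\item The two zeros are Killing horizons with compact sections. Thus $N^a$ and
the surface gravity $\kappa_\pm=|\Delta'|/(2\sqrt{F_tF_r})$ are constant on each.
\end{itemize}
We single out one angle $\phi\sim\phi+2\pi$, with angular velocities $\Omega_\pm$
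on the two horizons. We replace the other angles $\phi^a$ by angles $y$ which
corotate with the outer horizon. Finally, we define
\begin{equation}
 p_\pm=\sqrt{A_\pm/\kappa_\pm}\ ,\qquad d=\Omega_--\Omega_+\ ,
\end{equation}
and assume $p_+>p_-$ and $d>0$. These conditions hold in all the examples below.

Let us introduce light-cone and radial coordinates
\begin{equation}
 x^+=\phi-\Omega_Rt\ ,\qquad x^-=\phi-\Omega_Lt\ ,\qquad
 \tilde r=r-r_0=e^z\ . \label{coords}
\end{equation}
The constants $\Omega_R<\Omega_L$ and $r_0\in[r_-,r_+]$ are arbitrary for now, and
we write $v=\Omega_L-\Omega_R$. Both $x^\pm$ shift by $2\pi$ under
$\phi\to\phi+2\pi$. Our central charges are therefore the scale-invariant ones of
\cite{mn}.

Let $f$ and $\bar f$ be increasing diffeomorphisms of the line which commute with
the shift by $2\pi$. We define a map $\Phi$ by
\begin{equation}
 X^+=f(x^+)\ ,\qquad X^-=\bar f(x^-)\ ,\qquad
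 Z=z-s\log f'-\bar s\log\bar f'\ , \label{map}
\end{equation}
with $y$ and $\theta^\alpha$ unchanged. Here $s$ and $\bar s$ are non-zero
constants. The phase space is the family of exact solutions
\begin{equation}
 g[f,\bar f]=\Phi^*\bar g\ . \label{family}
\end{equation}
As usual in Kerr/CFT, $\Phi$ is defined away from the rotation axis.

The family is preserved by the field-independent vector fields
\begin{equation}
 \xi=u(x^+)\partial_++\bar u(x^-)\partial_-
 -\left(s\,u'+\bar s\,\bar u'\right)\partial_z\ , \label{xi}
\end{equation}
where $u$ and $\bar u$ are periodic. They act as $\delta f=uf'$ and
$\delta\bar f=\bar u\bar f'$. Their Lie bracket has the same form, with $u$
replaced by $u_1u_2'-u_2u_1'$ and similarly for $\bar u$. Hence they form two
commuting Witt algebras, and they span all directions tangent to
\eqref{family}. The right mover of \cite{mn} has $s=1$, and the left mover of
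\cite{ghss} has $\bar s=1$.

\section{Finite part of the charges}\label{sec:FP}

We use the charges of Iyer and Wald \cite{iw}. In terms of tensor densities, they
are built from
\begin{align}
 P_\xi^{\mu\nu}&=\sqrt{-g}\,(\nabla^\mu\xi^\nu-\nabla^\nu\xi^\mu)\ ,\\
 \Theta^\mu&=\sqrt{-g}\,\left(g^{\mu\rho}\nabla^\sigma\delta g_{\rho\sigma}
 -g^{\rho\sigma}\nabla^\mu\delta g_{\rho\sigma}\right)\ ,\\
 k_\xi^{\mu\nu}&=\delta P_\xi^{\mu\nu}-\xi^\mu\Theta^\nu+\xi^\nu\Theta^\mu\ .
 \label{k}
\end{align}
We normalize $\sqrt{-g}$ in the coordinates $(t,\phi,z,y,\theta)$. The symplectic
current is the exterior derivative of $\Theta^\mu$ in field space,
$\omega^\mu=\delta_1\Theta^\mu_2-\delta_2\Theta^\mu_1$ for commuting variations.

The integral of $k^{tz}_\xi$ over a surface of constant $t$ and $r$ diverges in
general, as we will see in Section~\ref{sec:Kerr}. We therefore define the finite
part of a quantity $\Psi$ by
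\begin{equation}
 \fp{\Psi}=\int dy\,d\theta\oint_C\frac{d\tilde r}{2\pi i\,\tilde r}\,\Psi\ .
 \label{fp}
\end{equation}
For the background, $C$ is a small contour around the interval $[r_-,r_+]$. For
$g[f,\bar f]$ it is the preimage of this contour under $\Phi$, which is just a
rescaling at each $x^\pm$. The contour integral is done first. When $C$ can be
deformed into a circle around $\tilde r=0$, it extracts the $\tilde r^0$ term of
the Laurent series on that circle. The variation of the charge on a slice of
constant $t$ is defined as
\begin{equation}
 \cQ_\xi[\delta g]=-\frac{1}{16\pi G_N}\oint d\phi\,\fp{k_\xi^{tz}}\ .
 \label{Q}
\end{equation}
With this sign, the charge of $\partial_t$ is the energy.

The contour can be held fixed under small changes of $x^\pm$, $f$ and $\bar f$.
Hence the finite part commutes with $\partial_\pm$ and $\delta$. It also satisfies
$\fp{\partial_z\Psi}=0$. Finally, it annihilates any term which is $\tilde r$ times a
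function holomorphic inside $C$. We write $\simeq$ for equality up to such terms.
They remain of this type under $\partial_z$, $\partial_\pm$ and $\partial_\alpha$.

Let us evaluate the ingredients on the background. Capital indices run over all
the Killing coordinates, and $i,l$ run over $\pm$. With
$\gamma=\det\gamma_{ab}\det\gamma_{\alpha\beta}$ and $n=\partial_t+N^a\partial_a$, we have
\begin{equation}
 \sqrt{-\bar g}=\tilde r\sqrt{\gamma F_r/F_t}\simeq0\ ,\qquad
 \bar g^{IK}=-\frac{F_t}{\Delta}n^In^K+\gamma^{IK}\ , \label{inverse}
\end{equation}
where $\gamma^{IK}$ is $\gamma^{ab}$ extended by zero. We define
\begin{equation}
 H^{IK}=\sqrt{-\bar g}\,\bar g^{IK}\ ,\qquad
 \cJ^I{}_K=\Delta\sqrt{\frac{\gamma}{F_tF_r}}\;\bar g^{IL}\partial_r\bar g_{LK}\ .
\end{equation}
For the vector field \eqref{xi}, the components of $P_\xi$ are then
\begin{subequations}\label{P}
\begin{align}
 P^{+-}&=H^{+-}(\bar u'-u')\ ,\\
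 P^{iz}&=-sH^{i+}u''-\bar sH^{i-}\bar u''-\cJ^i{}_+u-\cJ^i{}_-\bar u\ ,\\
 P^{i\alpha}&=-\sqrt{-\bar g}\,\gamma^{\alpha\beta}\,
 \bar g^{iK}\partial_\beta\bar g_{Kl}\,\xi^l\ ,\\
 P^{z\alpha}&=-\sqrt{-\bar g}\,\gamma^{\alpha\beta}\,\xi^z\,\partial_\beta\log F_r\ .
\end{align}
\end{subequations}
The possible pole of $P^{i\alpha}$ at $\Delta=0$ is absent, since
\begin{equation}
 n^K\partial_\beta\bar g_{KL}
 =-\Delta\,(\partial_\beta F_t^{-1})\,\partial_Lt-\bar g_{aL}\,\partial_\beta N^a
\end{equation}
vanishes on both horizons. Thus $P^{i\alpha}\simeq P^{z\alpha}\simeq0$. Components
along $y$ will not be needed, because nothing depends on $y$.

The finite parts $h^{IK}=\fp{H^{IK}}$ and $j^I{}_K=\fp{\cJ^I{}_K}$ follow from
\eqref{inverse}. The integrand for $h^{IK}$ has only the two simple poles at
$r_\pm$, with residues $\mp\sqrt\gamma\,\chi_\pm^I\chi_\pm^K/(2\kappa_\pm)$. Here
$\chi_\pm=n|_{r_\pm}$ are the horizon generators. The matrix $\cJ$ is holomorphic.
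Since $\int dy\,d\theta\sqrt\gamma=A_\pm/2\pi$ on the horizons, we find
\begin{equation}
 h^{IK}=-\frac{1}{4\pi}\left(p_+^2\chi_+^I\chi_+^K-p_-^2\chi_-^I\chi_-^K\right),
 \qquad
 j^I{}_K=\int dy\,d\theta\,\cJ^I{}_K\Big|_{r=r_0}\ . \label{hj}
\end{equation}

Next we take $\delta g=\Lie_{\xi_2}\bar g$. Covariance and the Einstein equation
give
\begin{equation}
 \delta P_{\xi_1}=\Lie_{\xi_2}P_{\xi_1}+P_{[\xi_1,\xi_2]}\ ,\qquad
 \Theta^\mu=\partial_\nu P_{\xi_2}^{\nu\mu}+2\lambda\sqrt{-\bar g}\,\xi_2^\mu\ .
 \label{cov}
\end{equation}
The Lie derivative of an antisymmetric density is
\begin{equation}
 (\Lie_\xi P)^{\mu\nu}=\partial_\rho(\xi^\rho P^{\mu\nu})
 -P^{\rho\nu}\partial_\rho\xi^\mu-P^{\mu\rho}\partial_\rho\xi^\nu\ . \label{LieP}
\end{equation}
Substituting \eqref{cov} into \eqref{k} and into $\omega^\mu$, and using
\eqref{LieP}, we obtain
\begin{equation}
 k^{\mu\nu}_{\xi_1}\simeq-W^{\mu\nu}+\partial_\rho Y^{\rho\mu\nu}\ ,\qquad
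 \omega^\mu(\Lie_{\xi_1}\bar g,\Lie_{\xi_2}\bar g)\simeq\partial_\rho W^{\rho\mu}\ ,
 \label{kW}
\end{equation}
where
\begin{align}
 W&=\Lie_{\xi_1}P_{\xi_2}-\Lie_{\xi_2}P_{\xi_1}-P_{[\xi_1,\xi_2]}\ ,\\
 Y^{\rho\mu\nu}&=\xi_1^\rho P_{\xi_2}^{\mu\nu}+\xi_1^\mu P_{\xi_2}^{\nu\rho}
 +\xi_1^\nu P_{\xi_2}^{\rho\mu}\ .
\end{align}
For $\mu,\nu\in\{+,-,z\}$, the components $W^{\alpha\mu}$ and $Y^{\alpha\mu\nu}$
contain only $P^{i\alpha}$ and $P^{z\alpha}$. They do not contribute to the finite
part, so no boundary term arises at the axes.

For the remaining components, \eqref{LieP} reads
\begin{align}
 (\Lie_\xi P)^{+-}&=\left(u\partial_++\bar u\partial_-+\xi^z\partial_z\right)P^{+-}\ ,\\
 (\Lie_\xi P)^{+z}&=\left(u\partial_++\bar u\partial_-+\xi^z\partial_z+\bar u'\right)P^{+z}
 +\bar s\,\bar u''P^{+-}\ .
\end{align}
Inserting \eqref{P}, we arrive at the exact expressions
\begin{align}
 W^{+-}&=\partial_zH^{+-}\,\xi_1^z\,(\bar u_2'-u_2')-(1\leftrightarrow2)\ ,
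 \label{Wpm}\\
 W^{+z}&=\Big[\,s(1+s\partial_z)H^{++}\,u_1'u_2''
 +s(1-\bar s\partial_z)H^{++}\,u_1''\bar u_2'\notag\\
 &\qquad+\bar s(1+s\partial_z)H^{+-}\,u_1'\bar u_2''
 -\bar s(1-\bar s\partial_z)H^{+-}\,\bar u_1'\bar u_2''\notag\\
 &\qquad+(1-\bar s\partial_z)\left(\cJ^+{}_+u_1+\cJ^+{}_-\bar u_1\right)\bar u_2'\notag\\
 &\qquad+s\,u_1'\,\partial_z\left(\cJ^+{}_+u_2+\cJ^+{}_-\bar u_2\right)\Big]
 -(1\leftrightarrow2)\ . \label{Wexact}
\end{align}
The component $W^{-z}$ is obtained by exchanging $+\leftrightarrow-$ together with
the barred and unbarred quantities. All derivatives $\partial_z$ drop out of the
finite part. Therefore $\fp{W^{+-}}=0$ and
\begin{align}
 \fp{W^{+z}}&=\Big[\,s\,h^{++}(u_1'u_2''+u_1''\bar u_2')
 +\bar s\,h^{+-}(u_1'-\bar u_1')\bar u_2''\notag\\
 &\qquad+(j^+{}_+u_1+j^+{}_-\bar u_1)\bar u_2'\,\Big]-(1\leftrightarrow2)\ .
 \label{Wfp}
\end{align}

\section{Integrability and central charges}\label{sec:Int}

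In this section, we show that $\cQ_\xi$ is integrable on the family
\eqref{family} for every $\xi$ if and only if
\begin{equation}
 \text{(i)}\ \ h^{++}=h^{--}=0\ ,\qquad
 \text{(ii)}\ \ s=\bar s\ ,\qquad
 \text{(iii)}\ \ j^+{}_+=j^-{}_-\ . \label{cond}
\end{equation}

We begin with necessity. By \eqref{k}, the curl of $k_\xi^{tz}$ in field space is
$\xi^z\omega^t-\xi^t\omega^z$. At the background, \eqref{kW} gives
$\fp{\omega^\pm}=0$, and hence $\fp{\omega^t}=0$. The curl of $\cQ_\xi$ is thus
\begin{equation}
 \frac{1}{16\pi G_N}\oint d\phi\,\frac{u-\bar u}{v}\,\fp{\omega^z}\ , \label{curl}
\end{equation}
where we used $t=(x^+-x^-)/v$. The flux
$\fp{\omega^z}=\partial_+\fp{W^{+z}}+\partial_-\fp{W^{-z}}$ follows from \eqref{Wfp}:
\begin{align}
 \fp{\omega^z}&=\Big[\,s\,h^{++}(u_1'u_2'''+u_1'''\bar u_2')
 +\bar s\,h^{--}(\bar u_1'\bar u_2'''+\bar u_1'''u_2')\notag\\
 &\qquad+(\bar s-s)h^{+-}u_1''\bar u_2''
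 +(j^+{}_+-j^-{}_-)u_1'\bar u_2'\,\Big]-(1\leftrightarrow2)\ . \label{flux}
\end{align}
Since $u-\bar u$ is an arbitrary function on the circle, \eqref{curl} vanishes
for all $\xi$ only if \eqref{flux} vanishes at each point. The derivatives of
$u_{1,2}$ and $\bar u_{1,2}$ at a point are independent, so all four coefficients
must vanish. This gives (i), (iii) and $(\bar s-s)h^{+-}=0$. Moreover, (i) and the
identity $v^2h^{tt}=h^{++}+h^{--}-2h^{+-}$ imply
\begin{equation}
 h^{+-}=-\frac{v^2}{2}h^{tt}=\frac{v^2}{8\pi}(p_+^2-p_-^2)\neq0\ , \label{hpm}
\end{equation}
and (ii) follows.

For sufficiency, we integrate the charge at a general point $g=\Phi^*\bar g$.
The push-forward $\Phi_*\xi$ has the form \eqref{xi} in the coordinates
$(X^\pm,Z)$. The variation is $\delta g=\Phi^*\Lie_\eta\bar g$, where $\eta$ has this
form as well. The functions which define these two vector fields are
\begin{equation}
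 U_1(X^+)=f'u\ ,\quad \bar U_1(X^-)=\bar f'\bar u\ ,\qquad
 U_2(X^+)=\delta f\ ,\quad \bar U_2(X^-)=\delta\bar f\ .
\end{equation}
Let $\bar k$ be the background density for this pair. The transformation law
under \eqref{map} gives
\begin{equation}
 k^{+z}=\bar f'\,\bar k^{+Z}+\bar s\,\frac{\bar f''}{\bar f'}\,\bar k^{+-}\ ,\qquad
 k^{-z}=f'\,\bar k^{-Z}-s\,\frac{f''}{f'}\,\bar k^{+-}\ .
\end{equation}
By \eqref{kW} and \eqref{Wpm}, $\fp{\bar k^{+-}}=0$. On the slice we have
$v\,k^{tz}d\phi=k^{+z}dx^--k^{-z}dx^+$. The term $Y$ in \eqref{kW} contributes only the
total differential $-d\fp{Y^{+-Z}}$ to this one-form. Hence
\begin{equation}
 \cQ_\xi=\frac{1}{16\pi G_Nv}\oint
 \left(\fp{W^{+z}}\,dX^--\fp{W^{-z}}\,dX^+\right) , \label{Qloop}
\end{equation}
where \eqref{Wfp} is evaluated on $U_{1,2}$ and $\bar U_{1,2}$, and the integral is
over the image of the $\phi$ circle.

Under \eqref{cond}, the terms which mix the two sectors in \eqref{Qloop} add up to
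$dB$, with
\begin{equation}
 B=s\,h^{+-}U_1'\bar U_2'+j^+{}_+U_1\bar U_2-(1\leftrightarrow2)\ ,
\end{equation}
and integrate to zero. After integration by parts, the other terms are
\begin{align}
 \cQ_\xi=\frac{1}{8\pi G_Nv}\bigg[&\oint dX^-\,\bar U_1
 \left(s\,h^{+-}\bar U_2'''+j^+{}_-\bar U_2'\right)\notag\\
 &-\oint dX^+\,U_1\left(s\,h^{+-}U_2'''+j^-{}_+U_2'\right)\bigg]\ .
\end{align}
Let $\{f,x\}=f'''/f'-\frac32(f''/f')^2$ be the Schwarzian derivative. We have
$\delta\{f,x^+\}=f'^2U_2'''$, $\delta(f'^2)=2f'^2U_2'$ and $U_1dX^+=f'^2u\,dx^+$, and
similarly in the other sector. It follows that $\cQ_\xi=\delta Q_\xi$, with
\begin{equation}
 Q_\xi=\frac{1}{2\pi}\oint d\phi\,\left(u\,\cT_R-\bar u\,\cT_L\right), \label{charge}
\end{equation}
where
\begin{equation}
 \cT_R=E_Rf'^2-\frac{c}{12}\{f,x^+\}\ ,\qquad
 \cT_L=E_L\bar f'^2-\frac{c}{12}\{\bar f,x^-\}\ ,
\end{equation}
and
\begin{equation}
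 c=\frac{3s\,h^{+-}}{G_Nv}\ ,\qquad
 E_R=-\frac{j^-{}_+}{8G_Nv}\ ,\qquad E_L=-\frac{j^+{}_-}{8G_Nv}\ . \label{cE}
\end{equation}
This proves sufficiency. The charges are also conserved, because each term of
\eqref{charge} is the integral over a period of a function of $x^+$ or of $x^-$.

Under $\delta f=uf'$, the stress tensor transforms as
$\delta\cT_R=u\cT_R'+2u'\cT_R-\frac{c}{12}u'''$, while $\cT_L$ is unchanged. Let $L_n^R$
be the charge with $u=e^{inx^+}$, $\bar u=0$, and let $L_n^L$ be the one with $u=0$,
$\bar u=-e^{-inx^-}$. With the bracket $\{Q_{\xi_1},Q_{\xi_2}\}=\delta_{\xi_2}Q_{\xi_1}$,
the two sets commute, and each obeys
\begin{equation}
 i\{L_m,L_n\}=(m-n)L_{m+n}+\frac{c}{12}m^3\delta_{m+n,0}\ .
\end{equation}
Thus $c_L=c_R=c$. The constants $E_{L,R}$ are the values of $L_0^{L,R}$ on the black
hole.

Now we solve condition (i). By \eqref{hj}, it says that $\Omega_R$ and $\Omega_L$
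are the two roots of $p_+^2(\Omega_+-\Omega)^2=p_-^2(\Omega_--\Omega)^2$. They are
\begin{equation}
 \Omega_L=\frac{p_+\Omega_++p_-\Omega_-}{p_++p_-}\ ,\qquad
 \Omega_R=\frac{p_+\Omega_+-p_-\Omega_-}{p_+-p_-}\ ,\qquad
 v=\frac{2p_+p_-d}{p_+^2-p_-^2}\ . \label{Omega}
\end{equation}
Together with \eqref{hpm}, this gives
\begin{equation}
 c_L=c_R=s\,\frac{3\,p_+p_-d}{4\pi G_N}\ . \label{c}
\end{equation}
We take $s=1$, as in \cite{mn}, and obtain \eqref{main}. In
Section~\ref{sec:Kerr}, we show that the extremal Kerr throat singles out this
weight.

The generator of the outer horizon is
$\chi_+=(\Omega_+-\Omega_R)\partial_+-(\Omega_L-\Omega_+)\partial_-$. Writing the
Boltzmann factor $e^{-2\pi Q_{\chi_+}/\kappa_+}$ as $e^{-L_0^R/T_R-L_0^L/T_L}$, we read
off the Frolov-Thorne temperatures
\begin{equation}
 T_L=\frac{\kappa_+}{2\pi}\,\frac{p_++p_-}{p_-d}\ ,\qquad
 T_R=\frac{\kappa_+}{2\pi}\,\frac{p_+-p_-}{p_-d}\ . \label{T}
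\end{equation}
The Cardy formula then gives
\begin{equation}
 S=\frac{\pi^2}{3}\left(c_LT_L+c_RT_R\right)
 =\frac{\kappa_+p_+^2}{4G_N}=\frac{A_+}{4G_N}\ , \label{Cardy}
\end{equation}
at any temperature. We have not assumed that $A_+A_-$ is independent of the mass,
which is the starting point of \cite{clz}.

Condition (iii) is an equation for $r_0$, and we solve it for the Myers-Perry and
Kerr black holes below. If it is not satisfied, the obstruction can be removed by
a finite corner term which leaves \eqref{charge}--\eqref{Cardy} unchanged (see the
appendix).

As a check, consider the BTZ black hole with AdS radius $\ell$. It has
$A_\pm=2\pi r_\pm$, $\kappa_\pm=(r_+^2-r_-^2)/(\ell^2r_\pm)$ and
$\Omega_\pm=r_\mp/(\ell r_\pm)$. Then \eqref{Omega} gives the boundary light-cone
directions $\Omega_{L,R}=\pm1/\ell$, and \eqref{c} gives the Brown-Henneaux value
$3\ell/2G_N$.

\section{5D Myers-Perry black hole}\label{sec:MP}

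We use the parameters $\mu$ and $a,b>0$ of \cite{mn}, for which
\begin{equation}
 M_{\rm ADM}=\frac{3\pi\mu}{8G_N}\ ,\qquad J_\phi=\frac{\pi\mu a}{4G_N}\ ,\qquad
 J_\psi=\frac{\pi\mu b}{4G_N}\ .
\end{equation}
The metric has the form \eqref{metric} with $\Delta=(r^2+a^2)(r^2+b^2)-\mu r^2$, so
that $r_+r_-=ab$. We take $\psi$ as the distinguished angle, and
$y=\phi-a\,t/(r_+^2+a^2)$. The horizon data are
\begin{equation}
 A_\pm=2\pi^2\mu r_\pm\ ,\qquad \kappa_\pm=\frac{r_+^2-r_-^2}{\mu r_\pm}\ ,\qquad
 \Omega_\pm=\frac{b}{r_\pm^2+b^2}=\frac{br_\pm+ar_\mp}{\mu r_\pm}\ .
\end{equation}
In particular, $p_\pm$ is proportional to $r_\pm$. Equations \eqref{Omega},
\eqref{c} and \eqref{T} give
\begin{equation}
 x^+=\psi+\frac{a-b}{\mu}\,t\ ,\qquad x^-=\psi-\frac{a+b}{\mu}\,t\ ,
\end{equation}
and
\begin{equation}
 c_L=c_R=\frac{3\pi\mu a}{2G_N}=6J_\phi\ ,\qquad
 T_{L,R}=\frac{r_+\pm r_-}{2\pi a}\ .
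\end{equation}
These are the coordinates of the hidden conformal symmetry \cite{krishnan}. The
central charge extends the near-extremal result of \cite{mn} to every
temperature.

We now show that (iii) holds with $r_0=r_+$. On the horizon, \eqref{inverse}
implies
\begin{equation}
 \cJ^I{}_K=\chi_+^I\,\cJ^t{}_K\ . \label{rankone}
\end{equation}
The integrals of the row $\cJ^t{}_K$ are the Komar integrals. In the original
coordinates $(t,\phi,\psi)$, they are
\begin{equation}
 j^t{}_K\,dx^K=8G_N\left(\tfrac23M_{\rm ADM}\,dt-J_\phi\,d\phi-J_\psi\,d\psi\right)
 =2\pi\mu\,(dt-a\,d\phi-b\,d\psi)\ .
\end{equation}
At fixed $y$, this one-form equals $2\pi(r_+^2+b^2)dt-2\pi\mu b\,d\psi$. Using
$v=2a/\mu$, we find
\begin{equation}
 j^t{}_\pm=\pm\frac{\pi\mu r_+}{a}(r_+\mp r_-)\ ,\qquad
 \chi_+^\pm=\pm\frac{a}{\mu r_+}(r_+\pm r_-)\ .
\end{equation}
Therefore $j^+{}_+=j^-{}_-=\pi(r_+^2-r_-^2)$, as required.

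The off-diagonal elements are $j^\pm{}_\mp=-\pi(r_+\pm r_-)^2$, and \eqref{cE} gives
\begin{equation}
 E_{L,R}=\frac{\pi\mu\,(r_+\pm r_-)^2}{16G_Na}=\frac{\pi^2}{6}\,c\,T_{L,R}^2\ .
\end{equation}
These are exactly the thermal energies of a CFT with central charge $c$, and
$E_L-E_R=J_\psi$. Hence the microcanonical Cardy formula also holds:
\begin{equation}
 2\pi\sqrt{\frac{cE_L}{6}}+2\pi\sqrt{\frac{cE_R}{6}}
 =\frac{\pi^2\mu r_+}{2G_N}=\frac{A_+}{4G_N}\ .
\end{equation}
The temperatures do not enter this formula. Both $c$ and $E_{L,R}$ come from the
charges.

\section{Kerr/CFT at arbitrary temperature}\label{sec:Kerr}

For the Kerr black hole with $J=aM/G_N>0$, we have
\begin{equation}
 \Delta=r^2-2Mr+a^2\ ,\qquad F_r=r^2+a^2\cos^2\theta\ ,\qquad
 F_t=\frac{(r^2+a^2)^2-\Delta a^2\sin^2\theta}{F_r}\ .
\end{equation}
The horizon data are
\begin{equation}
 A_\pm=8\pi Mr_\pm\ ,\qquad \kappa_\pm=\frac{r_+-r_-}{4Mr_\pm}\ ,\qquad
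 \Omega_\pm=\frac{a}{2Mr_\pm}\ .
\end{equation}
Equations \eqref{Omega}, \eqref{c} and \eqref{T} become
\begin{equation}
 x^+=\phi\ ,\qquad x^-=\phi-\frac{a\,t}{2M^2}\ ,\qquad
 T_{L,R}=\frac{r_+\pm r_-}{4\pi a}\ , \label{KerrT}
\end{equation}
and
\begin{equation}
 c_L=c_R=12J\ .
\end{equation}
The coordinates and temperatures are those of \cite{cms}. They were an input in
\cite{mn,hhps}, whereas here they are the only solution of condition (i).

One can verify this directly from the inverse metric,
\begin{gather}
 H^{tt}=-\tilde r\sin\theta\left[\frac{(r^2+a^2)^2}{\Delta}-a^2\sin^2\theta\right],
 \qquad H^{t\phi}=-\frac{2Mar\,\tilde r\sin\theta}{\Delta}\ ,\notag\\
 H^{\phi\phi}=\frac{\tilde r}{\sin\theta}-\frac{a^2\tilde r\sin\theta}{\Delta}\ .
 \label{KerrH}
\end{gather}
The finite parts are $h^{tt}=-16M^3$, $h^{t\phi}=-4Ma$ and $h^{\phi\phi}=0$. All the
results of this section extend to $a=M$ by continuity, since the contour stays
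away from the horizons.

It remains to solve (iii). The Einstein equations $R^I{}_K=0$ read
\begin{equation}
 \partial_r\cJ^I{}_K+\partial_\theta\left(\sin\theta\,
 \bar g^{IL}\partial_\theta\bar g_{LK}\right)=0\ .
\end{equation}
On the axis, the matrix in parentheses tends to
$2\cos\theta\;\partial_\phi\otimes(d\phi-N^\phi dt)$, with $N^\phi=2Mar/(r^2+a^2)^2$.
Integration over $\theta$ therefore gives the derivative of $j$ with respect to
$r_0$. The constants of integration are fixed by the Komar integrals
$j^t{}_t=4M$, $j^t{}_\phi=-8Ma$ and by \eqref{rankone}. In the basis $(t,\phi)$, the
result is
\begin{equation}
 j^I{}_K=\begin{pmatrix}4M&-8Ma\\[1mm]
 \dfrac{4Ma}{r_0^2+a^2}&4r_0-8M\end{pmatrix}.
\end{equation}
With $\partial_+=\partial_\phi+v^{-1}\partial_t$, $\partial_-=-v^{-1}\partial_t$ and
$v=a/2M^2$, we obtain
\begin{equation}
 j^+{}_+-j^-{}_-=-\frac{4\,w(r_0)}{r_0^2+a^2}\ ,\qquad
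 w(r)=(3M-r)(r^2+a^2)-4M^3\ .
\end{equation}
At the horizons, $w(r_\pm)=2M(r_\pm-M)(2M-r_\pm)$. For $a<M$, this is negative at
$r_-$ and positive at $r_+$. The leading coefficient of the cubic $w$ is negative,
so it has one root below $r_-$, one between the horizons and one above $r_+$.
Thus (iii) has exactly one solution $r_0$ in $[r_-,r_+]$. For $a=M$ it is $r_0=M$.

For this root, \eqref{cE} gives
\begin{equation}
 E_L=\frac{M^2(3M-r_0)}{2aG_N}\ ,\qquad E_R=E_L-J\ .
\end{equation}
To compare with the thermal value, let $r_*=2M-a^2/M$. Then
\begin{equation}
 E_R-\frac{\pi^2}{6}\,c\,T_R^2=\frac{M^2}{2aG_N}(r_*-r_0)\ ,\qquad
 w(r_*)=\frac{a^2(M^2-a^2)^2}{M^3}\ . \label{ER}
\end{equation}
Since $w(M)<0<w(r_*)$ for $a<M$, we have $M<r_0<r_*$, and both zero modes are
positive.

Let us relate these results to the near horizon limit of \cite{mn}. We set
\begin{equation}
 M=a\left(1+\tfrac12\epsilon^2\hat r_H^2\right),\qquad \tilde r=a\,\epsilon\,\hat r\ .
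\end{equation}
At extremality $w'(M)=2M^2\neq0$. Hence $r_0$ is analytic in $\epsilon$, and
\eqref{ER} gives $r_*-r_0=\mathcal O(\epsilon^4)$. The right-moving zero mode is
therefore thermal up to $\mathcal O(\epsilon^4)$, and $2\pi\sqrt{cE_R/6}$ reproduces
the leading near-extremal entropy.

The Kerr metric and its inverse are rational in $r$, with poles only at
$\Delta=0$ and $r=\pm ia\cos\theta$. The contour $C$ can thus be deformed into any
circle in the annulus
\begin{equation}
 r_0-r_-<|\tilde r|<r_0\ . \label{annulus}
\end{equation}
For small $\epsilon$, we may choose a circle of fixed radius $|\hat r|>\hat r_H$
and expand the integrand in $\epsilon$. At each order, the contour integral picks
out the $\hat r^0$ term at large $\hat r$. The finite part is therefore the sum, to
all orders in $\epsilon$, of the finite terms at the boundary of the near horizon
geometry. In this sense, $c_R=12J$ receives no near-extremal correction.

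We can also see why a subtraction is needed. For $a=M$, \eqref{KerrH} gives
\begin{equation}
 H^{++}=\frac{\tilde r}{\sin\theta}-\frac{M^2\sin\theta}{\tilde r}\ ,\qquad
 H^{+-}=\frac{\tilde r}{\sin\theta}+M\sin\theta\ .
\end{equation}
By \eqref{Wexact}, the coefficient of $u_1'u_2''-u_2'u_1''$ in
$W^{tz}=(W^{+z}-W^{-z})/v$ is exactly
\begin{equation}
 2Ms\left[M\sin\theta+\frac{2\tilde r}{\sin\theta}
 -(1-s)\frac{M^2\sin\theta}{\tilde r}\right]. \label{unsub}
\end{equation}
This has a limit as $\tilde r\to0$ only for $s=1$, which is the reason for our
choice of weight. The limit is the first term, and it gives the result of
\cite{mn}. The second term is the first correction to the near horizon limit.
It is of order $\epsilon\hat r$, but its integral over $\theta$ diverges at the
poles. In addition, for $s=\bar s=1$ the mixed term $u_1''\bar u_2'$ in
\eqref{Wexact} contains $-2M^2\sin\theta/\tilde r$, which diverges in the throat.
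The finite part removes both divergences and leaves the first term of
\eqref{unsub} unchanged.

Finally, we include a negative cosmological constant. For Kerr-AdS, we write
\begin{equation}
 \Delta=(r^2+a^2)(1+r^2/\ell^2)-2Mr=(r-r_+)(r-r_-)\,q(r)\ ,
\end{equation}
and $q_\pm=q(r_\pm)$. With $\Xi=1-a^2/\ell^2>0$, the horizon data are
\begin{equation}
 A_\pm=\frac{4\pi(r_\pm^2+a^2)}{\Xi}\ ,\qquad
 \kappa_\pm=\frac{(r_+-r_-)\,q_\pm}{2(r_\pm^2+a^2)}\ ,\qquad
 \Omega_\pm=\frac{a\,\Xi}{r_\pm^2+a^2}\ .
\end{equation}
Polynomial division gives $\ell^2(q_+-q_-)=2(r_+^2-r_-^2)$ and
$\ell^2q_->r_-^2+a^2$. These imply $q_+/q_-<(r_+^2+a^2)^2/(r_-^2+a^2)^2$, which is
$p_+>p_-$. Including the corner term of the appendix when (iii) fails, we obtain
\begin{equation}
 c_L=c_R=\frac{6a(r_++r_-)}{G_N\sqrt{q_+q_-}}\ .
\end{equation}
At extremality, this reduces to the left-moving central charge of \cite{lmp}.
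The horizon method of \cite{hhps} was applied to this black hole in \cite{pr}.

\section{Conclusion and discussions}\label{sec:Concl}

We have constructed a nonlinear phase space on which the left and right Virasoro
algebras of Kerr/CFT act together. Its charges are integrable and conserved at
every temperature, and they have $c_L=c_R=12J$. The light-cone coordinates of
\cite{mn} are selected by integrability. Geometrically, they are the two null
coordinates of $h^{IK}$, the sum of the horizon residues of the densitized inverse
metric. This description does not use a wave equation. It also applies to
Kerr-AdS, and in five dimensions it yields the microcanonical entropy exactly.

The result depends on the definition of the charges. We used the Iyer-Wald form
with minimal subtraction, and for Kerr and Myers-Perry we added no finite term.
The weight $s=1$ was fixed in the extremal throat and kept at all temperatures.
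Other finite corner terms could change the answer. We have not analyzed the one
which relates our form to that of \cite{bb}, used in \cite{mn}. There is no
conflict with the integrability condition of \cite{cclst,cs,chen}, which concerns
different vector fields and charges on the horizon itself.

Two further questions remain. First, our phase space is the symmetry orbit of
one black hole, as in \cite{chss}. We have not included changes of $M$ and $J$ or
propagating gravitons. Second, in four dimensions $E_L$ equals $J$ at
extremality, as in \cite{ghss}, which is twice the thermal value. The Kerr
entropy is therefore reproduced by the canonical Cardy formula, but not by the
microcanonical one. The applicability of either formula to a quantum theory is
still an assumption.

\appendix
\section{Counter terms for the charges}

In this appendix, we identify the subtracted terms with the standard ambiguities
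of the covariant phase space formalism. We assume that $C$ can be deformed into a
circle, as in \eqref{annulus}. On shell, the density \eqref{k} obeys \cite{iw}
\begin{equation}
 \partial_\nu k_\xi^{\mu\nu}=\omega^\mu(\Lie_\xi g,\delta g)\ .
\end{equation}
Let a subscript $(n)$ denote the Laurent term proportional to
$\tilde r^{\,n}=e^{nz}$. For $n\neq0$, the component $\mu=t$ gives
\begin{equation}
 k^{tz}_{(n)}=\frac1n\,\omega^t_{(n)}(\Lie_\xi g,\delta g)
 -\frac1n\left(\partial_\phi k^{t\phi}_{(n)}+\partial_\alpha k^{t\alpha}_{(n)}\right).
\end{equation}
The first term is canceled by a corner term proportional to $\Theta^t_{(n)}/n$ in
the symplectic potential. This is the mechanism of \cite{fhr}, and a boundary term
of a similar type was used in \cite{chss}. The second term is a total angular
derivative. It changes $k_\xi$ by an exact form and contributes only at the axes.
Neither term has a $\tilde r^0$ part. Removing them for all $n\neq0$ leaves
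\eqref{Q}.

Next, suppose that (i) and (ii) hold but (iii) does not. The mixed terms in
\eqref{Qloop} then leave the remainder
\begin{equation}
 \cQ_\xi-\delta Q_\xi=\frac{j^+{}_+-j^-{}_-}{16\pi G_Nv}
 \oint\left(U_1\,d\bar U_2-U_2\,d\bar U_1\right).
\end{equation}
The integral is the two-form
$\oint(\delta_1f\,d\,\delta_2\bar f-\delta_2f\,d\,\delta_1\bar f)$ evaluated on
$\Lie_\xi g$ and $\delta g$. This two-form is the exterior derivative in field space
of $-\oint\delta f\,d\bar f$. It is therefore canceled by a finite corner term
proportional to $\oint\delta f\,d\bar f$. The resulting charges are again
\eqref{charge}, with the same central charges.

\end{document}
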